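\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cpc}{Cap}
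\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}

\title[Log-concavity for arborescences of covers]
{Mixed volumes and log-concavity for\\ arborescence ratios of covering digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The arborescence polynomial of a digraph divides that of any finite
cover, and Ju, Ni, Wang and Xiao recently proved that the ratio has
nonnegative coefficients. We show that every coefficient is a mixed
volume of lattice polytopes, one for each base edge, in the first
cohomology of the cover. Consequently the coefficients are log-concave
under exchange of two edges with a common source. For a \(k\)-fold
cover of \((V,E)\), each coefficient is also within a factor
\(k^{|E|-|V|}\) of its capacity upper bound, and this exponent is optimal.

The formula holds for all systems of measure-preserving Markov kernels,
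and is proved by deforming a projection of a product of simplices. We
deduce a sharp Newton-type inequality for the quotient Laplacian of an
arbitrary finite-fiber system. We also disprove two natural
strengthenings: the coefficients are not log-concave in every
direction, and their log-concavity does not extend to arbitrary fiber
maps.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, \(G=(V,E)\) is a finite nonempty digraph, possibly with
loops and parallel edges, whose edges carry independent variables
\(\x=(x_e)_{e\in E}\). The polynomial \(A_r(G)\) is the sum of the
weights of the spanning trees directed toward a vertex \(r\). Let
\(\tG\to G\) be a \(k\)-fold cover, in which all \(k\) lifts of \(e\)
have weight \(x_e\). When \(A_r(G)\not\equiv0\), choose a lift
\(\tilde r\) of \(r\) and put
\[
 R(\x)=\frac{A_{\tilde r}(\tG)}{A_r(G)}.
\]

Galashin and Pylyavskyy~\cite{gp} noticed that \(R\) does not depend on
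the roots. Chepuri et al.~\cite{chepuri} expressed it as a determinant
and showed that it is a polynomial \(\sum_\alpha R_\alpha\x^\alpha\)
with integer coefficients. Pylyavskyy's conjecture that
\(R_\alpha\ge0\) \cite[Conjecture~1.7]{chepuri} was proved for
undirected graphs by Cimasoni and Kassel~\cite{ck}, and in general by
Ju, Ni, Wang and Xiao~\cite{jnwx}. The latter proof is an induction
over \emph{finite-fiber systems}, in which arbitrary maps between
finite sets take the place of the permutations of a cover.

Here we identify the coefficients geometrically and determine their
size up to an explicit factor. If \(\tG\) is disconnected as an
undirected graph then \(R=0\), so assume that it is connected. Only
\emph{admissible} exponents occur in \(R\), namely those
\(\alpha\in\Z_{\ge0}^E\) with \(\sum_{\src(e)=v}\alpha_e=k-1\) for
all \(v\in V\).

The free abelian group \(H^1(\tG;\Z)\) is generated by the edges of
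\(\tG\), with one relation for each vertex: the sum of the outgoing
edges equals the sum of the incoming edges. For \(e\in E\), let
\[
 \Sigma_e=\operatorname{conv}\{[\tilde e]:\tilde e\text{ is a lift of }e\}
 \subset H^1(\tG;\R).
\]
Let \(\Gamma\) be the lattice generated by all differences of two lifts
of the same edge. Each \(\Sigma_e\) is a translate of a polytope with
vertices in \(\Gamma\). We write \(\MV_\Gamma\) for mixed volume in
\(\Gamma\otimes\R\), normalized to be \(1\) on copies of a unimodular
simplex, and \(X[j]\) for \(j\) copies of a body \(X\).

A nonnegative sequence \((a_j)\) is \emph{log-concave} if
\(a_j^2\ge a_{j-1}a_{j+1}\) and its nonzero terms are consecutive.
Unit vectors are denoted by \(\e_a\).

\begin{theorem}\label{thm:covers}
Let \(\tG\to G\) be a connected \(k\)-fold cover with
\(A_r(G)\not\equiv0\), and let \(\alpha\) be admissible.
\begin{enumerate}
\item[(a)] The lattice \(\Gamma\) has rank \((k-1)(|E|-|V|)\), and
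\[
 R_\alpha=\MV_\Gamma\bigl(\Sigma_e[k-1-\alpha_e]:e\in E\bigr).
\]
\item[(b)] If the edges \(a\ne b\) have the same source, then the
sequence \((R_{\alpha+j(\e_a-\e_b)})_{j\in\Z}\) is log-concave.
\item[(c)] With \(\cpc_\alpha(R)=\inf_{\x>0}R(\x)/\x^\alpha\),
\[
 k^{|V|-|E|}\cpc_\alpha(R)\le R_\alpha\le\cpc_\alpha(R).
\]
\end{enumerate}
\end{theorem}

Mixed volumes of lattice polytopes are nonnegative integers, so part
(a) contains \cite[Theorem~1.1]{jnwx}. Our proof does not use that
theorem. For a fixed base, part (c) determines every coefficient up to
a factor polynomial in \(k\).

The same method applies to the characteristic polynomials of the
outgoing Laplacians, which enumerate rooted forests. In this case no
assumption on the fiber maps is needed.

\begin{theorem}\label{thm:newton}
Let \(F\) be a cover of \(G\), or any finite-fiber system over \(G\).
Give the edges of \(G\) nonnegative real weights, and write
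\[
 \frac{\det(zI+L_F)}{\det(zI+L_G)}=\sum_{j=0}^Dc_jz^{D-j}.
\]
Then the sequence \((j!\,c_j)\) is log-concave. In particular,
\[
 c_j^2\ge\Bigl(1+\frac1j\Bigr)c_{j-1}c_{j+1}\qquad(0<j<D).
\]
The constant \(1+1/j\) is optimal for every \(j\).
\end{theorem}

The numerator and denominator here satisfy the full Newton
inequalities, by a theorem of Holtz~\cite{holtz} strengthened by
Br\"and\'en and Huh~\cite{bh}. The optimality statement shows that the
quotient need not.

Mixed volumes were applied to undirected spanning trees by
Stanley~\cite{stanley}. The result closest to
Theorem~\ref{thm:covers}(a) is due to T\'othm\'er\'esz~\cite{toth}: for
an Eulerian digraph, the complements of the arborescences with a fixed
root triangulate the convex hull of the edge classes in \(H^1\). If
\(G\) has a single vertex, then \(\tG\) is Eulerian, and (a) can be read
from this triangulation by the Cayley trick. Log-concavity results for
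tree polynomials of Eulerian digraphs were obtained by Hafner,
M\'esz\'aros and Vidinas~\cite{hmv} in a planar setting, and by Gao and
Yuan~\cite{gy} for the Murasugi--Stoimenow polynomial, using different
mixed volumes. In these directed results the weights form a
circulation. In Theorem~\ref{thm:covers} the base is arbitrary, its
weights are independent, and the polynomial is a quotient of two tree
enumerators.

To prove the formula, we multiply all fiber maps by a parameter \(t\).
For small \(t\), the relevant mixed volume is the row expansion of a
determinant. A pigeonhole argument then shows that this mixed volume
is given by a single polynomial in \(t\) on all of \([0,1]\).

\section*{Paper organization}

Section~\ref{sec:systems} defines measured systems, states the
mixed-volume formula for them, and explains its specialization to
covers. Section~\ref{sec:projection} writes the mixed volumes as sums
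over cones, and Section~\ref{sec:deformation} follows these cones
through the deformation. The theorems are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:sharpness} contains the
extremal examples, the counterexamples, and an open problem.

\section{Measured systems and mixed volumes}\label{sec:systems}

\begin{definition}\label{def:system}
A \emph{Markov system} \(F\) over \(G\) consists of disjoint nonempty
finite sets \(S_v\), \(v\in V\), and a row-stochastic \emph{kernel}
\(K_e\in\R_{\ge0}^{S_u\times S_v}\) for each edge \(e:u\to v\). It is
\emph{measured} if it is equipped with strictly positive probability
row vectors \(\pi_v=(\pi(p))_{p\in S_v}\) such that
\[
 \pi_uK_e=\pi_v\qquad\text{for every edge }e:u\to v.
\]
\end{definition}

The finite-fiber systems of~\cite{jnwx} are the Markov systems with
\((K_eh)(p)=h(f_e(p))\) for maps \(f_e:S_u\to S_v\). In a \(k\)-fold
cover, the \(f_e\) are bijections between sets of size \(k\), and the
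lifts of \(e\) are the edges \((e,p):p\to f_e(p)\). A cover is measured
by the uniform distributions.

The outgoing Laplacian acts on \(h=(h_v)\in\bigoplus_v\R^{S_v}\) by
\[
 (L_Fh)_u=\sum_{e:u\to v}x_e(h_u-K_eh_v).
\]
It preserves the functions that are constant on each fiber, and acts on
them as \(L_G\). Following~\cite{jnwx}, let \(Q_F\) be the operator
induced on
\[
 U=\bigoplus_{v\in V}U_v,\qquad U_v=\R^{S_v}/\R\ind,
\]
and put \(d_v=|S_v|-1\), \(D=\dim U\) and \(P_F(\x)=\det Q_F\). Then
\(P_F\) is homogeneous of degree \(d_v\) in the variables with source
\(v\), and
\begin{equation}\label{eq:factorization}
 \det(zI+L_F)=\det(zI+L_G)\det(zI+Q_F).
\end{equation}

\subsection{Mixed volumes}

Let \(C\) be a real vector space of dimension \(N\) with a Lebesgue
measure. When a lattice is specified, we give it covolume one; when
\(N=0\), a point has volume one. The mixed volumes of nonempty compact
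convex sets \(X_i\subset C\) are normalized by
\begin{equation}\label{eq:mv}
 \vol(y_1X_1+\dots+y_mX_m)
 =\sum_{|\beta|=N}\MV(X_1[\beta_1],\dots,X_m[\beta_m])
 \frac{\y^\beta}{\beta!}\qquad(\y\ge0),
\end{equation}
where \(\beta!=\prod_i\beta_i!\). We use three standard facts
\cite[Sections~5.1, 5.3 and~7.3]{schneider}.

\begin{enumerate}
\item[(M1)] Mixed volume is nonnegative, symmetric, continuous,
translation invariant, and Minkowski-linear in each argument. It
vanishes if a body of dimension \(d\) occurs more than \(d\) times.

\item[(M2)] Let \(g_1,\dots,g_D\in C\) span \(B\), and let
\(\pr:C\to C/B\) be the projection. Then
\[
 \MV(X_1,\dots,X_{N-D},[0,g_1],\dots,[0,g_D])
\]
vanishes if the \(g_s\) are dependent, and otherwise equals
\(\MV(\pr X_1,\dots,\pr X_{N-D})\). Here \(C/B\) has the \emph{quotient
measure}, for which \(\vol(\pr X)=\vol(X+\sum_s[0,g_s])\) whenever
\(X\) lies in a translate of a complement of \(B\).

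\item[(M3)] For bodies \(X,Y\) and a list \(\mathcal X\) of \(N-n\)
bodies, the sequence \(\MV(X[j],Y[n-j],\mathcal X)\), \(0\le j\le n\),
is log-concave.
\end{enumerate}

For bodies with interior, all terms in (M3) are positive and the
statement is the Alexandrov--Fenchel inequality. The general case
follows by continuity. Indeed, log-concavity is a closed condition,
since it is equivalent to \(a_j^{l-i}\ge a_i^{l-j}a_l^{j-i}\) for all
\(i<j<l\).

\subsection{The formula}

Let \(F\) be measured. For \(p\in S_v\), define a linear functional on
\(U_v\) by
\[
 n_p(h)=\pi(p)\bigl(h(p)-\pi_vh\bigr).
\]
The map \(h\mapsto(n_p(h))_{p\in S_v}\) identifies \(U_v\) with the
zero-sum hyperplane of \(\R^{S_v}\). Put
\[
 \Lambda_v=\{h\in U_v:n_p(h)\in\Z\text{ for all }p\},\qquad
 \Delta_v=\{h\in U_v:n_p(h)\ge-\pi(p)\text{ for all }p\}.
\]
Any \(d_v\) of the \(n_p\) form a basis of the lattice dual to
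\(\Lambda_v\). In these coordinates, \(\Delta_v\) is the standard
probability simplex translated by \(-\pi_v\).

It will be useful to merge several edges into one variable. A
\emph{bundle} with source \(u\) is a nonzero vector
\(w\in\R_{\ge0}^E\) supported on edges with source \(u\). Fix bundles
\(w_1,\dots,w_m\) with sources \(u_1,\dots,u_m\). The basic case is the
list of all unit vectors. Call \(\alpha\in\Z_{\ge0}^m\)
\emph{admissible} if
\[
 \sum_{i:\,u_i=v}\alpha_i=d_v\qquad\text{for every }v\in V.
\]
By homogeneity, only admissible exponents occur in
\(P_F(\sum_iy_iw_i)\).

Let \(C=\bigoplus_{i=1}^mU_{u_i}\), with the lattice
\(\Lambda_C=\bigoplus_i\Lambda_{u_i}\), and let \(\Delta_i\subset C\) be
the copy of \(\Delta_{u_i}\) in the \(i\)th summand. Choose a basis
\(h^1,\dots,h^D\) of \(\Lambda_U=\bigoplus_v\Lambda_v\). For a linear
map \(\gamma:U\to C\) and an admissible \(\alpha\), set
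\[
 M_\alpha(\gamma)=\MV\bigl(\Delta_1[d_{u_1}-\alpha_1],\dots,
 \Delta_m[d_{u_m}-\alpha_m],\,[0,\gamma h^1],\dots,[0,\gamma h^D]\bigr).
\]
Finally, for \(t\in\R\), define \(\delta^t:U\to C\) by
\begin{equation}\label{eq:delta}
 (\delta^th)_i=\sum_{e:u_i\to v}w_i(e)\,(h_{u_i}-tK_eh_v).
\end{equation}
Both theorems of the introduction will be derived from the next
statement.

\begin{theorem}\label{thm:main}
For every measured system \(F\), all bundles \(w_1,\dots,w_m\), and
every admissible \(\alpha\),
\[
 [\y^\alpha]\,P_F(y_1w_1+\dots+y_mw_m)=M_\alpha(\delta^1).
\]
\end{theorem}

\subsection{The covering case}

For a \(k\)-fold cover \(F=\tG\) with \(A_r(G)\not\equiv0\), Chepuri et
al.\ proved that
\begin{equation}\label{eq:ratio}
 R=\tfrac1kP_F;
\end{equation}
see \cite[Theorem~1.3]{chepuri}, or \cite[Proposition~2.5]{jnwx} for
this formulation. In our setting the factor \(k\) appears as the index
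of a sublattice. For double covers, \(\Gamma\) is the cohomological
counterpart of the Prym lattice studied in~\cite{lz}.

\begin{lemma}[Lattice index]\label{lem:lattice}
Let \(F=\tG\) be a connected \(k\)-fold cover, and take the unit vectors
of \(\R^E\) as bundles. Then \(\Gamma\) has rank \((k-1)(|E|-|V|)\),
and for admissible \(\alpha\),
\[
 M_\alpha(\delta^1)=k\,\MV_\Gamma\bigl(\Sigma_e[k-1-\alpha_e]:e\in E\bigr).
\]
\end{lemma}

\begin{proof}
Define \(\nabla:\Z^{V(\tG)}\to\Z^{E(\tG)}\) by
\((\nabla\eta)(e,p)=\eta(p)-\eta(f_e(p))\), so that
\(H^1(\tG;\Z)\) is the cokernel of \(\nabla\). In the coordinates
\(n_p\), the lattice \(\Lambda_U\) consists of the integer functions on
\(V(\tG)\) with sum zero on each fiber. Likewise, \(\Lambda_C\) consists
of the integer functions on \(E(\tG)\) with sum zero on the lifts of
each edge. Since \(n_p(K_eh)=n_{f_e(p)}(h)\), the map \(\delta^1\) is
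the restriction of \(\nabla\). The kernel of \(\nabla\) consists of the
constants, so \(\delta^1\) is injective. Put \(B=\delta^1U\).

The natural map \(\Lambda_C\to H^1(\tG;\Z)\) has image \(\Gamma\) and
kernel \(\Lambda'=\Lambda_C\cap\nabla\Z^{V(\tG)}\). As \(G\) is
connected, \(\nabla\eta\) lies in \(\Lambda_C\) exactly when \(\eta\)
has the same sum \(s(\eta)\) on all fibers. Every integer occurs as
\(s(\eta)\), and adding \(1\) to \(\eta\) adds \(k\) to \(s(\eta)\).
Hence \(\nabla\eta\mapsto s(\eta)\bmod k\) induces an isomorphism
\[
 \Lambda'/\nabla\Lambda_U\cong\Z/k\Z.
\]
Because \(H^1(\tG;\Z)\) is torsion-free, it follows that
\(\Lambda'=\Lambda_C\cap B\). This identifies \(\Gamma\) with
\(\pr\Lambda_C\subset C/B\), gives its rank, and identifies
\(\pr\Delta_e\) with a translate of \(\Sigma_e\). The vectors
\(\delta^1h^s\) generate a sublattice of index \(k\) in
\(\Lambda_C\cap B\), so \(\Gamma\) has covolume \(k\) for the quotient
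measure. Now apply (M2).
\end{proof}

\begin{example}[Two cyclic covers]\label{ex:cyclic}
Let \(G\) be a single vertex with loops \(x,y\). Take the fiber
\(\Z/k\Z\) and \(f_x(p)=p+1\).

If \(f_y(p)=p+1\), the vertex relations say that \([x,p]+[y,p]\) is
independent of \(p\). Thus \(\Sigma_x\) is a unimodular simplex and
\(\Sigma_y\) is a translate of \(-\Sigma_x\). Here \(R=(x+y)^{k-1}\),
in agreement with the classical fact that the mixed volumes of a
unimodular simplex and its negative are binomial coefficients.

If \(f_y(p)=p-1\), then \([x,p]-[y,p+1]\) is independent of \(p\), and
\(\Sigma_y\) is a translate of \(\Sigma_x\). All the mixed volumes
equal \(1\), and indeed \(R=\sum_{i=0}^{k-1}x^iy^{k-1-i}\).
\end{example}

\section{Projection of a product of simplices}\label{sec:projection}

In this section and the next, the measured system and the bundles are
fixed. Let
\[
 \mathcal E=\{(i,p):1\le i\le m,\ p\in S_{u_i}\},
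\]
and let \(n_{i,p}\in C^*\) be the functional \(n_p\) on the \(i\)th
summand. The \emph{type} of \(J\subseteq\mathcal E\) is the vector whose
\(i\)th entry is the number of pairs \((i,p)\) in \(J\).

Given a linear map \(\gamma:U\to C\), put
\(b_j=n_j\circ\gamma\in U^*\) for \(j\in\mathcal E\), and
\(b_J=(b_j)_{j\in J}\). For \(|J|=D\), the number \(|\det b_J|\) is
computed in a basis of the lattice dual to \(\Lambda_U\). Call
\(\xi\in U^*\) \emph{generic} for \(\gamma\) if it lies in no proper
subspace spanned by some of the \(b_j\). Generic vectors are dense. If
\(\xi\) is generic, \(|J|=D\) and \(\xi\in\cone(b_J)\), then \(b_J\) is
a basis in which \(\xi\) has strictly positive coordinates.

The following lemma is a form of the usual computation of mixed volumes
from a coherent subdivision~\cite{bs,hs}. We prove it in order to fix
the normalization.

\begin{lemma}[Cone formula]\label{lem:cones}
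If \(\xi\) is generic for \(\gamma\) and \(\alpha\) is admissible, then
\[
 M_\alpha(\gamma)=
 \sum_{\substack{J\text{ of type }\alpha\\ \xi\in\cone(b_J)}}|\det b_J|.
\]
\end{lemma}

\begin{proof}
If \(\gamma\) is not injective, both sides vanish. Assume that it is,
and give \(C/\gamma U\) the quotient measure determined by the vectors
\(\gamma h^s\). Fix \(\y>0\) and put
\[
 \Pi=\sum_iy_i\Delta_i
 =\{c\in C:n_{i,p}(c)\ge-y_i\pi(p)\text{ for all }(i,p)\in\mathcal E\}.
\]
Let \(\Pi_J\) be the face on which the inequalities indexed by \(J\)
are tight. It is empty if \(J\) contains some \(\{i\}\times S_{u_i}\),
and has codimension \(|J|\) otherwise. Let \(\mathcal J\) be the family
of all \(D\)-element sets \(J\) with \(\xi\in\cone(b_J)\). This family
does not depend on \(\y\).

For \(c\in\Pi\), let \(h\) minimize \(\xi\) on the nonempty polytope
\[
 X_c=\{h\in U:c+\gamma h\in\Pi\}.
\]
By linear programming duality, \(\xi\) is a nonnegative combination of
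the \(b_j\) whose inequalities are tight at \(c+\gamma h\). By
Carath\'eodory's theorem we may use linearly independent \(b_j\), and
by genericity there are then \(D\) of them. So \(c+\gamma h\in\Pi_J\)
for some \(J\in\mathcal J\). The sets \(\pr\Pi_J\), \(J\in\mathcal J\),
therefore cover \(\pr\Pi\).

Conversely, suppose that \(c+\gamma h\in\Pi_J\) with
\(J\in\mathcal J\). Every \(h'\in X_c\) satisfies \(b_j(h'-h)\ge0\) for
\(j\in J\). Since \(\xi\) has positive coordinates in the basis
\(b_J\), the point \(h\) is the unique minimizer of \(\xi\) on \(X_c\).
Hence, for distinct \(J,J'\in\mathcal J\),
\[
 \pr\Pi_J\cap\pr\Pi_{J'}=\pr\Pi_{J\cup J'},
\]
and this set has measure zero. Thus
\(\vol(\pr\Pi)=\sum_{J\in\mathcal J}\vol(\pr\Pi_J)\).

Fix \(J\in\mathcal J\). As \(b_J\) is independent and
\(\sum_pb_{i,p}=0\), for each \(i\) there is a pair
\((i,q_i)\notin J\). The functionals \(n_j\) other than the
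\(n_{i,q_i}\) are lattice coordinates on \(C\). In these coordinates
\(\Pi_J\) is parallel to the subspace \(\{n_j=0:j\in J\}\). It is a
translate of a product of standard simplices dilated by the \(y_i\),
whose dimensions \(\beta_i(J)\) are obtained by subtracting the type of
\(J\) from \((d_{u_i})_i\). The \(J\)-coordinates of the vectors
\(\gamma h^s\) form the matrix \((b_j(h^s))\). Consequently
\[
 \vol(\pr\Pi_J)=\vol\Bigl(\Pi_J+\sum_s[0,\gamma h^s]\Bigr)
 =|\det b_J|\,\frac{\y^{\beta(J)}}{\beta(J)!}.
\]
Sum over \(J\in\mathcal J\), compare coefficients with~\eqref{eq:mv},
and apply (M2).
\end{proof}

\section{Deformation of the kernels}\label{sec:deformation}

Write \(b_j^t=n_j\circ\delta^t\). As \(t\) varies, the determinants
\(\det b_J^t\) may change sign, so the cone formula alone does not make
\(M_\alpha(\delta^t)\) a polynomial. The next lemma supplies what is
missing. It is the only step in the proof of Theorem~\ref{thm:main}
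that uses the identities \(\pi_uK_e=\pi_v\).

\begin{lemma}[Pointed cones]\label{lem:pointed}
If \(J\) has admissible type, then there is an \(h\in U\) such that
\[
 b_j^t(h)>0\qquad\text{for all }j\in J\text{ and }0\le t<1.
\]
\end{lemma}

\begin{proof}
Exactly \(d_v=|S_v|-1\) pairs \((i,p)\in J\) have \(p\in S_v\). So some
\(q_v\in S_v\) occurs in none of them. Let \(h_v\) take the value
\(-1/\pi(q_v)\) at \(q_v\) and the value \(0\) elsewhere. Then
\(\pi_vh_v=-1\) for all \(v\).

Let \((i,p)\in J\), and let \(e:u\to v\) be an edge with \(u=u_i\).
Since \(p\ne q_u\), we have \(n_p(h_u)=\pi(p)\). On the other hand,
\(K_eh_v\le0\) and \(\pi_uK_eh_v=\pi_vh_v=-1\), so
\(n_p(K_eh_v)\le\pi(p)\). By~\eqref{eq:delta},
\[
 b_{i,p}^t(h)\ge(1-t)\,\pi(p)\sum_ew_i(e)>0.\qedhere
\]
\end{proof}

\begin{lemma}[Local formula]\label{lem:local}
Let \(\alpha\) be admissible, let \(t_0\in[0,1)\), and let \(\xi\) be
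generic for \(\delta^{t_0}\). Let \(\mathcal J_\alpha\) consist of the
sets \(J\) of type \(\alpha\) with \(\xi\in\cone(b_J^{t_0})\). Then,
for all \(t\in[0,1)\) close to \(t_0\),
\[
 M_\alpha(\delta^t)=\sum_{J\in\mathcal J_\alpha}|\det b_J^t|,
\]
and none of these determinants vanishes.
\end{lemma}

\begin{proof}
For \(J\) of type \(\alpha\), put
\[
 \Omega_J=\{(t,\xi')\in[0,1)\times U^*:\xi'\in\cone(b_J^t)\}.
\]
We first check that \(\Omega_J\) is closed in \([0,1)\times U^*\).
Suppose that \(t_l\to t<1\) and
\(\sum_{j\in J}\lambda_{l,j}b_j^{t_l}\to\xi'\), with
\(\lambda_{l,j}\ge0\). Evaluating at the vector \(h\) of
Lemma~\ref{lem:pointed} shows that the \(\lambda_{l,j}\) are bounded.
Passing to a convergent subsequence gives \(\xi'\in\cone(b_J^t)\).

If \(J\notin\mathcal J_\alpha\), a neighborhood of \((t_0,\xi)\) is
therefore disjoint from \(\Omega_J\). If \(J\in\mathcal J_\alpha\),
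then \(b_J^{t_0}\) is a basis in which \(\xi\) has positive
coordinates. This is an open condition, so a neighborhood of
\((t_0,\xi)\) is contained in \(\Omega_J\), and \(\det b_J^t\ne0\)
there. Intersect these finitely many neighborhoods. For each \(t\) near
\(t_0\), the intersection contains a point \((t,\xi')\) with \(\xi'\)
generic for \(\delta^t\). Apply Lemma~\ref{lem:cones} to \(\delta^t\)
and \(\xi'\).
\end{proof}

\begin{corollary}[Polynomiality]\label{cor:polynomial}
For admissible \(\alpha\), the function \(t\mapsto M_\alpha(\delta^t)\)
is a polynomial on \([0,1]\).
\end{corollary}

\begin{proof}
Each \(\det b_J^t\) is a polynomial in \(t\). By Lemma~\ref{lem:local},
the function is locally polynomial on the connected set \([0,1)\), so
it agrees there with a single polynomial. It is continuous at \(t=1\)
by (M1).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

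\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define \(Q^t:U\to U\) by \((Q^th)_v=\sum_{i:\,u_i=v}y_i(\delta^th)_i\).
Then \(\det Q^1=P_F(\sum_iy_iw_i)\), and \([\y^\alpha]\det Q^t\) is a
polynomial in \(t\). By Corollary~\ref{cor:polynomial}, it suffices to
prove that
\begin{equation}\label{eq:small}
 [\y^\alpha]\det Q^t=M_\alpha(\delta^t)
 \qquad\text{for all small }t\ge0.
\end{equation}

Choose \(q_v\in S_v\) for each \(v\), and let
\(S^\circ=\bigsqcup_v(S_v\setminus\{q_v\})\). We compute determinants in
the basis \((n_p)_{p\in S^\circ}\) of the lattice dual to
\(\Lambda_U\). For \(p\in S_v\) we have
\(n_p\circ Q^t=\sum_{i:\,u_i=v}y_ib_{i,p}^t\). Multilinearity gives
\begin{equation}\label{eq:rows}
 [\y^\alpha]\det Q^t=\sum_\phi\det\bigl(b^t_{\phi(p),p}\bigr)_{p\in S^\circ},
\end{equation}
where \(\phi:S^\circ\to\{1,\dots,m\}\) ranges over the maps with
\(p\in S_{u_{\phi(p)}}\) and \(|\phi^{-1}(i)|=\alpha_i\) for all \(p\)
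and \(i\). Since \(b^0_{i,p}\) is a positive multiple of \(n_p\), every
determinant in~\eqref{eq:rows} is positive for small \(t\).

Choose \(\xi=\sum_p\xi_pn_p\) generic for \(\delta^0\), with
\(\xi_p>0\) on \(S^\circ\) and \(\xi_{q_v}=0\). For \(J\) of type
\(\alpha\), the family \(b_J^0\) is a basis exactly when the points
\(p\) occurring in \(J\) are distinct. They then omit one point
\(q'_v\) of each fiber. As \(\sum_{p\in S_v}n_p=0\), the coordinates of
\(\xi\) in this basis are positive multiples of \(\xi_p-\xi_{q'_v}\).
These are all positive if and only if \(q'_v=q_v\) for every \(v\).
Thus, at \(t_0=0\), the family \(\mathcal J_\alpha\) consists of the
sets \(\{(\phi(p),p):p\in S^\circ\}\). Lemma~\ref{lem:local}
and~\eqref{eq:rows} now give~\eqref{eq:small}.
\end{proof}

\begin{corollary}[Log-concavity]\label{cor:logconcave}
In the setting of Theorem~\ref{thm:main}, the coefficients of
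\(P_F(\sum_iy_iw_i)\) are nonnegative. If \(a\ne b\) and \(u_a=u_b\),
they are log-concave along every line parallel to \(\e_a-\e_b\).
\end{corollary}

\begin{proof}
Adding \(\e_a-\e_b\) to \(\alpha\) replaces one copy of \(\Delta_a\) by
\(\Delta_b\) in \(M_\alpha(\delta^1)\). The admissible exponents on the
line thus give consecutive terms of a sequence as in (M3), and the
other coefficients vanish.
\end{proof}

We turn this into a lower bound by removing one variable at a time.
The method is due to Gurvits~\cite{gurvits} and, for log-concave
sequences, to Br\"and\'en, Leake and Pak~\cite{blp}; see
also~\cite{lm}. For \(0\le j\le d\), put
\[
 \theta_d(j)=\inf_{z>0}\sum_{s=0}^dz^{s-j}\le d+1.
\]

\begin{corollary}[Capacity bound]\label{cor:capacity}
Let \(F\) be measured, and let \(H\subseteq E\) contain exactly one
outgoing edge of each vertex that has any. For every admissible
\(\alpha\in\Z_{\ge0}^E\),
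\[
 [\x^\alpha]P_F\le\cpc_\alpha(P_F)\le
 [\x^\alpha]P_F\cdot\prod_{e\in E\setminus H}\theta_{d_{\src(e)}}(\alpha_e).
\]
\end{corollary}

\begin{proof}
The first inequality holds because the coefficients are nonnegative.
For the second, note that every log-concave sequence \(a_0,\dots,a_d\)
satisfies
\begin{equation}\label{eq:univariate}
 \inf_{z>0}\sum_sa_sz^{s-j}\le\theta_d(j)\,a_j.
\end{equation}
Indeed, if \(a_j=0\), the nonzero terms lie on one side of \(j\) and the
infimum is zero. If \(a_j>0\), concavity provides \(\rho>0\) with
\(a_s\le a_j\rho^{s-j}\) for all \(s\), and we rescale \(z\).

Number the edges of \(E\setminus H\) as \(1,\dots,g\). Let \(P_0\) be
\(P_F\) with \(x_e=1\) for \(e\in H\), and put
\[
 P_i=[x_i^{\alpha_i}]P_{i-1},\qquad
 \kappa_i=\inf_{x_{i+1},\dots,x_g>0}\;P_i\Big/\prod_{l>i}x_l^{\alpha_l}.
\]
By homogeneity, \(\kappa_0=\cpc_\alpha(P_F)\) and
\(\kappa_g=[\x^\alpha]P_F\).

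Fix positive values of \(x_{i+1},\dots,x_g\). Take as bundles the unit
vectors \(\e_1,\dots,\e_i\) and, for each vertex \(v\) with an outgoing
edge, the vector \(w_v\) of the values assigned to the remaining edges
with source \(v\). This vector is nonzero because of the edge in \(H\).
The coefficient of \(x_i^s\) in \(P_{i-1}\) is a single coefficient of
the bundled polynomial, since homogeneity determines the exponent of
each \(w_v\). Increasing \(s\) by one decreases the exponent of
\(w_{\src(i)}\) by one. By Corollary~\ref{cor:logconcave}, these
coefficients are log-concave in \(s\). Applying~\eqref{eq:univariate}
and then taking the infimum over \(x_{i+1},\dots,x_g\) gives
\(\kappa_{i-1}\le\theta_{d_{\src(i)}}(\alpha_i)\,\kappa_i\). Combine
these inequalities for \(i=1,\dots,g\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By~\eqref{eq:ratio}, part (a) follows from Theorem~\ref{thm:main} and
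Lemma~\ref{lem:lattice}, and part (b) from
Corollary~\ref{cor:logconcave}. Part (c) is trivial for \(k=1\). For
\(k\ge2\), admissibility of \(\alpha\) forces every vertex to have an
outgoing edge. The product in Corollary~\ref{cor:capacity} then has
\(|E|-|V|\) factors, each at most \(k\).
\end{proof}

\begin{remark}
Part (b) also holds for the numerator \(A_{\tilde r}(\tG)\). To see
this, add a loop \(\ell\) at \(r\), and lift it to \(\tG\sqcup G\) by
the transposition of \(\tilde r\) and \(r\). Counting arborescences
rooted at \(r\) shows that the resulting \((k+1)\)-fold cover has ratio
\(x_\ell A_{\tilde r}(\tG)\).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
We prove the inequality for every Markov system \(F\), by constructing
a measured system over a single vertex. By~\eqref{eq:factorization},
\(\sum_jc_jz^{D-j}=\det(zI+Q_F)\). Put \(S=\bigsqcup_vS_v\), \(n=|S|\)
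and \(\nu=|V|\), so that \(D=n-\nu\).

For every ordered pair \((u,v)\), including \(u=v\), add an edge of
weight \(\varepsilon>0\) whose kernel has all entries \(1/|S_v|\).
Log-concavity is preserved as \(\varepsilon\to0\), so we may assume that
all off-diagonal entries of \(L_F\) are negative. By the
Perron--Frobenius theorem, there is a positive row vector \(\mu\) with
\(\mu L_F=0\). The matrix
\[
 A=(\diag(\mu)L_F)\oplus0,
\]
indexed by \(S\sqcup V\), has zero row and column sums. Scale \(\mu\) so
that \(I-A\) is doubly stochastic.

Let \(\widehat F\) be the system over one vertex with fiber
\(S\sqcup V\) and the following loops. Loop \(0\) has kernel \(I-A\).
For each \(v\) and each \(p\in S_v\), loop \(p\) has as its kernel the
transposition \(\tau_p\) of \(p\) and \(v\). This system is measured by
the uniform distribution, and its Laplacian is
\[
 \widehat L=y_0A+\sum_{p\in S}y_p(I-\tau_p).
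\]
Write \(\cof_p\) for the principal cofactor at \(p\).
By~\eqref{eq:factorization}, \(P_{\widehat F}\) is the sum of the
principal cofactors of \(\widehat L\). These are all equal, because
\(\widehat L\) has zero row and column sums.

Set \(y_0=1\) and \(y_p=z\mu(p)\) with \(z>0\). The \(V\times V\) block
of \(\widehat L\) is \(\diag(z\mu(S_v))\), and its Schur complement is
\(\diag(\mu)T\), where
\[
 T=L_F+z(I-\mathsf E),\qquad
 (\mathsf Eh)(p)=\frac1{\mu(S_v)}\sum_{q\in S_v}\mu(q)h(q)
 \quad(p\in S_v).
\]
Thus, for every \(p\in S\),
\[
 \mu(p)\cof_p\widehat L
 =z^\nu\prod_{v\in V}\mu(S_v)\prod_{q\in S}\mu(q)\cdot\cof_pT.
\]
The operator \(T\) acts as \(L_G\) on the fiber-constant functions and
induces \(zI+Q_F\) on \(U\). Since \(\det L_G=0\), the matrix-tree
theorem gives
\[
 \sum_{p\in S}\cof_pT=[s]\det(sI+T)=\det(zI+Q_F)\sum_{v\in V}A_v(G),
\]
and the last sum is positive. Summing over \(p\), we obtain a constant
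\(c>0\) such that
\begin{equation}\label{eq:hub}
 P_{\widehat F}(1,z\mu)=c\,z^\nu\det(zI+Q_F).
\end{equation}

The polynomial \(P_{\widehat F}\) is homogeneous of degree
\(d=n+\nu-1\). It has degree at most one in each \(y_p\), since
\(I-\tau_p\) has rank one. Comparing the coefficients of \(z^{n-j}\)
in~\eqref{eq:hub} gives
\[
 c\,c_j=\sum_{\substack{X\subseteq S\\|X|=j}}
 \Bigl(\prod_{p\notin X}\mu(p)\Bigr)
 \Bigl[y_0^{\nu-1+j}\prod_{p\notin X}y_p\Bigr]P_{\widehat F}.
\]
By Theorem~\ref{thm:main}, the coefficient indexed by \(X\) is
\[
 \MV\bigl((\Delta_p)_{p\in X},\,\Delta_0[n-j],\,\mathcal X\bigr).
\]
Here the list \(\mathcal X\), which is independent of \(X\) and \(j\),
consists of \(d-1\) copies of each \(\Delta_p\), \(p\in S\), and the
\(d\) segments. Put \(Z=\sum_{p\in S}\mu(p)^{-1}\Delta_p\) and expand
\(\MV(Z[j],\Delta_0[n-j],\mathcal X)\) by multilinearity. A term that
selects some \(p\) twice contains more than \(d\) copies of the
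\(d\)-dimensional body \(\Delta_p\), and so vanishes by (M1). Therefore
\[
 j!\,c_j=\frac1c\prod_{p\in S}\mu(p)\cdot
 \MV\bigl(Z[j],\Delta_0[n-j],\mathcal X\bigr),
\]
which is log-concave in \(j\) by (M3).

For optimality, take the connected double cover of a directed cycle of
length \(\ell=j+1\) with unit weights. Then
\(\det(zI+Q_F)=(z+1)^\ell+1\), so \(c_{j-1}=\binom\ell2\),
\(c_j=\ell\) and \(c_{j+1}=2\). Equality holds.
\end{proof}

\section{Sharpness and counterexamples}\label{sec:sharpness}

All examples in this section have a base with one vertex. For covers,
\(R\) is then the arborescence polynomial of the cover.

\begin{example}[The constants]\label{ex:constants}
For the second cover in Example~\ref{ex:cyclic}, all admissible
coefficients equal \(1\). The inequality in
Theorem~\ref{thm:covers}(b) is an equality at every interior index,
and the second inequality of Corollary~\ref{cor:capacity} is an
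equality for every admissible \(\alpha\). When \(k\) is odd, the middle
coefficient attains the lower bound in Theorem~\ref{thm:covers}(c).

Now take loops \(x_0,\dots,x_g\) with \(g\ge2\), so that
\(|E|-|V|=g\). Let the fiber consist of a point \(o\) and blocks
\(B_1,\dots,B_g\) of odd size \(N\). On \(B_i\), let \(x_i\) act as an
\(N\)-cycle and \(x_0\) as its inverse. For \(1\le i\le g\), let
\(x_i\) also exchange \(o\) with one point of \(B_{i-1}\), where
\(B_0=B_g\). All other points are fixed. Counting arborescences rooted
at \(o\) gives
\[
 R=\prod_{i=1}^gx_i\sum_{s=0}^{N-1}x_i^sx_0^{N-1-s}.
\]
The coefficient with \(\alpha_1=\dots=\alpha_g=(N+1)/2\) is \(1\). By
the arithmetic-geometric mean inequality, its capacity is
\(N^g=((k-1)/g)^g\). Letting \(N\to\infty\) shows that the exponent
\(|E|-|V|\) cannot be lowered.
\end{example}

The most natural strengthening of Theorem~\ref{thm:covers}(b) would be
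log-concavity in every direction. Part (c) gives this up to a factor.
Indeed, if an admissible \(\alpha\) is a convex combination
\(\sum_i\lambda_i\alpha^i\) of admissible vectors, then
\(R(\x)\ge\prod_i(R_{\alpha^i}\x^{\alpha^i})^{\lambda_i}\) for
\(\x>0\), and hence
\[
 R_\alpha\ge k^{|V|-|E|}\prod_iR_{\alpha^i}^{\lambda_i}.
\]
The next example shows that no positive absolute constant can replace
the factor \(k^{|V|-|E|}\).

\begin{example}[Other directions]\label{ex:directions}
Let \(\ell\ge4\) be even. Take loops \(x_1,\dots,x_\ell\) and the fiber
\((\Z/\ell\Z)\times\{\pm\}\), so that \(k=2\ell\). Let \(x_i\) act by
the \(4\)-cycle
\[
 (i,+)\mapsto(i+1,+)\mapsto(i,-)\mapsto(i+1,-)\mapsto(i,+).
\]
The Laplacian commutes with the change of sign. On even functions it is
the Laplacian of an undirected \(\ell\)-cycle, whose determinant modulo
constants is \(\ell\sum_i\prod_{j\ne i}x_j\). On odd functions its
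\(i\)th row is \(x_i(\e_i-\e_{i+1})+x_{i-1}(\e_i+\e_{i-1})\). Write
\(\sum_\beta W_\beta\x^\beta\) for the determinant of the odd part.
By~\eqref{eq:ratio},
\[
 R_\alpha=\frac12\sum_{i=1}^\ell W_{\alpha-\ind+\e_i}.
\]

Expand the odd determinant by choosing \(x_i\) or \(x_{i-1}\) in each
row \(i\). The two constant choices contribute zero, as \(\ell\) is
even. Every other choice is determined by its monomial. It gives a
block-triangular matrix, up to reordering, with a diagonal block
\(\bigl(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\bigr)\) for each
variable chosen twice and all other diagonal blocks equal to \((1)\).
Hence \(W_\beta=2^s\) if \(\beta\in\{0,1,2\}^\ell\) has \(s\ge1\)
entries equal to \(2\) and its entries \(0\) and \(2\) alternate
cyclically. Otherwise \(W_\beta=0\).

For \(\alpha=(2,\dots,2,1)\) and \(\eta=(1,-1,\dots,1,-1)\), this gives
\[
 R_\alpha=\ell-1,\qquad
 R_{\alpha+\eta}=2^{\ell/2-1},\qquad
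 R_{\alpha-\eta}=2^{\ell/2}.
\]
The contributing indices are \(i<\ell\), \(i=\ell\), and
\(i\in\{1,\ell-1,\ell\}\), respectively. For \(\ell=6\) we get
\(R_\alpha^2=25<32=R_{\alpha+\eta}R_{\alpha-\eta}\), and the quotient of
the two sides tends to zero as \(\ell\to\infty\).
\end{example}

The positivity theorem \cite[Theorem~2.3]{jnwx} holds for every
finite-fiber system. Theorem~\ref{thm:main} does not cover all of
these, and its corollaries are false without invariant measures.

\begin{example}[Arbitrary fiber maps]\label{ex:maps}
On the fiber \(\{0,1,2,3,4\}\), let three loops act by
\[
 f_x:\ 1\mapsto0,\ 2\mapsto1;\qquad
 f_y:\ 1\mapsto2,\ 2\mapsto3,\ 3\mapsto2,\ 4\mapsto3;\qquad
 f_z:\ 3\mapsto4,\ 4\mapsto0,
\]
with all other points fixed. By~\eqref{eq:factorization} and the
matrix-tree theorem, \(P_F\) enumerates the arborescences of \(F\), all
of which are rooted at \(0\). In each of them, for some \(0\le i\le4\),
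the points \(1,\dots,i\) step down and the points \(i+1,\dots,4\) step
up modulo \(5\). Thus
\[
 P_F=y^2z^2+xyz^2+x^2z^2+x^2yz+x^2y^2.
\]
The monomial \(xy^2z\), midway between \(y^2z^2\) and \(x^2y^2\), is
absent. Both log-concavity and the capacity bound fail for this system.
\end{example}

Theorem~\ref{thm:newton} does hold for all finite-fiber systems, but it
concerns numerical weights. It is not true coefficient by coefficient:
the connected double cover of a \(2\)-cycle with weights \(a,b\) has
\(c_1^2-2c_0c_2=(a-b)^2\). We have not been able to settle the version
without the factor \(1+1/j\).

\begin{problem}[Coefficientwise log-concavity]
For a finite-fiber system, regard the \(c_j\) as polynomials in \(\x\).
Does \(c_j^2-c_{j-1}c_{j+1}\) always have nonnegative coefficients?
\end{problem}

\begin{thebibliography}{99}

\bibitem{bs}
L.~J. Billera and B.~Sturmfels, \emph{Fiber polytopes},
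Ann. of Math. (2) \textbf{135} (1992), 527--549.

\bibitem{bh}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials},
Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{blp}
P.~Br\"and\'en, J.~Leake, and I.~Pak, \emph{Lower bounds for contingency
tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023),
43--90.

\bibitem{chepuri}
S.~Chepuri, CJ~Dowd, A.~Hardt, G.~Michel, S.~W. Zhang, and V.~Zhang,
\emph{Arborescences of covering graphs}, Algebr. Comb. \textbf{5} (2022),
319--346.

\bibitem{ck}
D.~Cimasoni and A.~Kassel, \emph{Graph coverings and twisted operators},
Algebr. Comb. \textbf{6} (2023), 75--94.

\bibitem{gp}
P.~Galashin and P.~Pylyavskyy, \emph{\(R\)-systems},
Selecta Math. (N.S.) \textbf{25} (2019), no.~2.

\bibitem{gy}
Y.~Gao and T.~Yuan, \emph{Log-concavity of flat arrangement polynomials},
arXiv:2609.33651 (2026).

\bibitem{gurvits}
L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and
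stable (aka hyperbolic) homogeneous polynomials: one theorem for all},
Electron. J. Combin. \textbf{15} (2008), R66.

\bibitem{hmv}
E.~S. Hafner, K.~M\'esz\'aros, and A.~Vidinas, \emph{Log-concavity of the
Alexander polynomial}, Int. Math. Res. Not. IMRN (2024).

\bibitem{holtz}
O.~Holtz, \emph{\(M\)-matrices satisfy Newton's inequalities},
Proc. Amer. Math. Soc. \textbf{133} (2005), 711--717.

\bibitem{hs}
B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse
polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{jnwx}
M.~Ju, J.~Ni, K.~Wang, and Y.~Xiao, \emph{Coefficient positivity for
arborescence ratios of covering digraphs}, arXiv:2610.31980 (2026).

\bibitem{lm}
J.~Leake and M.~Mohammadi Yekta, \emph{Log-concavity and approximate
counting for totally unimodular polytopes}, arXiv:2609.39917 (2026).

\bibitem{lz}
Y.~Len and D.~Zakharov, \emph{Kirchhoff's theorem for Prym varieties},
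Forum Math. Sigma \textbf{10} (2022), e11.

\bibitem{schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second
expanded ed., Cambridge University Press, 2014.

\bibitem{stanley}
R.~P. Stanley, \emph{Two combinatorial applications of the
Aleksandrov--Fenchel inequalities}, J. Combin. Theory Ser. A \textbf{31}
(1981), 56--65.

\bibitem{toth}
L.~T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of
the greedoid polynomial of Eulerian branching greedoids},
arXiv:2204.12419 (2022).

\end{thebibliography}
\end{document}
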